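\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\ov}{\overline}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\SG}{S\mathcal{G}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Galois actions and PAC structures]{Galois actions and the Weak Independence Theorem for PAC structures}
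\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper has three results. First, we give a short self-contained proof of the Weak Independence Theorem of Hoffmann and Lee for PAC substructures of a stable structure, and of the amalgamation theorem behind it. Second, we remove from the Weak Independence Theorem the assumptions of nfcp and $B(3)$. Third, we transfer NSOP$_1$ from the absolute Galois group to the PAC substructure for every stable ambient theory.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our aim is a simple proof of the Weak Independence Theorem of Hoffmann and Lee \cite[Theorem 6.8]{HL}. It concerns a pseudo-algebraically closed (PAC) substructure $F$ of a stable structure. It says that the Independence Theorem over a model passes to $F$ from the sorted complete system $\SG(F)$, a first order structure which codes the absolute Galois group of $F$. In \cite{HL} the ambient theory must have nfcp and the property $B(3)$. Our proof needs neither.

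PAC fields go back to Ax \cite{Ax}. Their theories are governed by their absolute Galois groups, by the work of Jarden and Kiehne \cite{JK} and of Cherlin, van den Dries and Macintyre \cite{CDM}. Chatzidakis showed that independent types in a PAC field can be amalgamated once their Galois-theoretic parts can \cite[Theorem 2.1]{Cha}. Ramsey used this to transfer NSOP$_1$ from the group to the field \cite{RamThesis, Ram}.

PAC substructures of stable structures were studied in \cite{Hru, PP, Pol}. Hoffmann and Lee extended Chatzidakis' theorem to them \cite[Proposition 5.6]{HL} and deduced the Weak Independence Theorem; see also the exposition \cite{Hof}. Their argument relies on the embedding and elementary equivalence results of \cite{DHL}, a duality for sorted profinite groups, a computation of the Galois group of a compositum of three algebraic closures, and an analysis of formulas in pairs under nfcp. We know of no other proof.

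We regard the algebraic closure $\ov F$ as a set on which the absolute Galois group $G$ acts, and we use only equivariant maps. The steps are:
\begin{itemize}
\item to relate $\SG(F)$ to the action of $G$ on $\ov F$: Section \ref{sec:systems};
\item to construct equivariant maps and show that they preserve types in $F$: Section \ref{sec:equivariant};
\item to amalgamate two types by gluing two actions: Section \ref{sec:amalgam};
\item to deduce the Weak Independence Theorem (Theorem \ref{thm:wit}) and the transfer of NSOP$_1$: Section \ref{sec:wit}.
\end{itemize}

The main simplification is in the third step. Suppose that one set $C$ is to realize a type over $A_1$ and a type over $A_2$. The Galois data prescribe how $G$ must act on $\ov{A_1C}$ and on $\ov{A_2C}$. In \cite{Cha} and \cite{HL} these actions are combined with a third one, on $\ov{A_1A_2}$, through the Galois group of the compositum. The fixed structure is then embedded in $F$, and the resulting Galois groups are identified by duality. We leave $\ov{A_1A_2}$ out. The two remaining actions glue by stationarity over $\ov C$, and we embed the result in $\ov F$ over $\ov{A_1}\cup\ov{A_2}$. This requires one type to be stationary, which is exactly the property $B(3)$ for the triple at hand. Since the embedding is equivariant, nothing is left to identify. Over an elementary substructure of $F$ this instance of $B(3)$ is automatic, and a compactness argument (Lemma \ref{lem:coheir}) replaces nfcp.

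Several ideas come from earlier work. Taking a free copy of $C$ and transporting Galois data to it is Chatzidakis' plan; compare also the independence theorem for difference fields \cite{CH}. Lemmas \ref{lem:embedding} and \ref{lem:types} are equivariant forms of the Embedding Lemma of \cite{JK} and its back-and-forth consequence, which for structures are \cite[Lemma 3.3, Proposition 3.6]{DHL}. Coding cosets by pairs of conjugate tuples is as in \cite{Cha02} and \cite[Section 3]{HL}. Lemma \ref{lem:B3} is the coheir argument used over models in \cite{DKM} and for bounded PAC structures in \cite{Hru, Pol, Sch}. We prove all of these lemmas here. Apart from basic stability theory \cite{TZ}, the only result we quote is a criterion for NSOP$_1$, used in the last corollary alone.

We end with the conventions. The theory $T$ is complete and stable, and is the Morleyisation of some $T_0^{\mathrm{eq}}$. Thus it eliminates quantifiers and imaginaries, and finite sets of a given size have uniformly definable codes. We work in a monster model $\FC\models T$ and write $\ov X=\acl(X)$. Closures, types, elementary maps and forking independence $\ind$ refer to $\FC$ unless another structure is indicated. Tuples may be infinite.

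\section{Preliminaries}

\begin{fact}\label{fact:stat}
\begin{enumerate}
\item The type $\tp(Y/X)$ is stationary if and only if $XY$ is \emph{regular} over $X$, that is, $\dcl(XY)\cap\ov X=\dcl(X)$.
\item \emph{(Gluing.)} Suppose that $X\subseteq Y\cap Z$, that $\tp(Y/X)$ is stationary and that $Y\ind_XZ$. Let $f$ and $f'$ be elementary maps on $Y$ and $Z$ which agree on $X$ and satisfy $f(Y)\ind_{f(X)}f'(Z)$. Then $f\cup f'$ is an elementary map.
\end{enumerate}
\end{fact}

\begin{proof}
(1) Types over $\ov X$ are stationary. So $\tp(Y/X)$ is stationary if and only if it has a unique extension to $\ov X$. Equivalently, each finite tuple from $\ov X$ has the same conjugates over $XY$ as over $X$. This implies regularity. The converse holds because the set of conjugates over $XY$ has its code in $\dcl(XY)\cap\ov X$.

(2) Extend $f'$ to $\tau\in\aut(\FC)$. The tuples $\tau(Y)$ and $f(Y)$ realize the same stationary type over $f(X)$, and both are independent from $f'(Z)$ over $f(X)$. Hence they have the same type over $f'(Z)$.
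\end{proof}

\begin{definition}
A substructure $F\subseteq\FC$ is \emph{PAC} if it is existentially closed in each of its regular extensions.
\end{definition}

We adopt the setting of \cite[Section 6]{HL}. Fix a large cardinal $\kappa>|T|$; \emph{small} means of size less than $\kappa$. Fix a PAC substructure $F$ and $F\subseteq M\preceq\FC$ such that the pair $(M,F)$ is \emph{weakly $\kappa$-special}. This means that it is the union of an elementary chain $(M_i,F_i)_{i<\kappa^+}$ in which $(M_{i+1},F_{i+1})$ is $|M_i|^+$-saturated.

Any structure interpreted in $(M,F)$ without parameters, for instance $F$, is the union of a corresponding chain. It is therefore $\kappa$-saturated, since a small set lies in one member of the chain. It is also strongly $\kappa$-homogeneous, by back and forth along the chain. We use the chain for nothing else, and we use the PAC property only through the next lemma.

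\begin{lemma}\label{lem:pac}
The set $F$ is definably closed. Every stationary type $p$ over a small subset of $F$, in a small tuple of variables, is realized in $F$.
\end{lemma}

\begin{proof}
The first assertion holds since $\dcl(F)$ is regular over $F$. Let $b$ realize the nonforking extension of $p$ to $F$. This extension is stationary, so $\dcl(Fb)$ is regular over $F$. By quantifier elimination and the PAC property, $p$ is finitely satisfiable in $F$. Now use the saturation of $F$.
\end{proof}

\begin{notation}
For $X\subseteq F$ put $\cl(X)=\ov X\cap F$, and call $X$ \emph{closed} if $X=\cl(X)$. For closed $A$, let $\CG(A)$ be the profinite group of elementary permutations of $\ov A$ over $A$. Put $G=\CG(F)$. For a finite tuple $a$ from $\ov F$, let $G_a$ be its stabilizer and $Ga$ its orbit.
\end{notation}

The set of fixed points of $G$ in $\ov F$ is $F$, and a finite set has its code in $F$ exactly when it is a $G$-invariant subset of $\ov F$. Elementary substructures of $F$ are closed. If $A$ is closed, then $\tp(F/A)$ is stationary. Gluing $\id_F$ with an element of $\CG(A)$ then shows that the restriction $G\to\CG(A)$ is onto.

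\section{Sorted complete systems}\label{sec:systems}

\subsection{Naming cosets}

\begin{definition}
For $k\geqslant1$ and a finite tuple $J$ of sorts of $T$, let $S_J$ be the product of these sorts. The sort $m(k,J)$ of the \emph{sorted complete system} $\SG(F)$ consists of the cosets $gN$ such that $N$ is an open normal subgroup of $G$ of index at most $k$ and $G/N$ acts faithfully on the $N$-fixed points of $S_J(\ov F)$. Different sorts are made disjoint. The basic relations are $N\subseteq N'$ and $gN\subseteq g'N'$, for cosets $gN,g'N'$ of any two sorts, and on each sort the union of the graphs of multiplication of the groups $G/N$.

For closed $A$, the substructure $\SG(A)$ is defined by requiring faithfulness on the $N$-fixed points of $S_J(\ov A)$.
\end{definition}

Since $G\to\CG(A)$ is onto, $\SG(A)$ is the sorted complete system of $\CG(A)$, embedded in $\SG(F)$ as in \cite{HL}. It is small if $A$ is.

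A \emph{name} of sort $(k,J)$ is a pair $(a,b)$, where $a$ is a possibly empty tuple of fewer than $k$ points of $S_J(\ov F)$, the group $G_a$ is normal of index at most $k$, and $b\in Ga$. It names the coset
\[
[a,b]=\{g\in G: ga=b\}.
\]

\begin{lemma}\label{lem:names}
\begin{enumerate}
\item For closed $A$, the elements of $\SG(A)$ of sort $m(k,J)$ are exactly the cosets with a name of sort $(k,J)$ in $\ov A$.
\item The map $(a,b)\mapsto[a,b]$ is an interpretation of $\SG(F)$ in $(M,F)$ without parameters. In particular, $\SG(F)$ is $\kappa$-saturated and strongly $\kappa$-homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $gN$, choose for each nontrivial element of $G/N$ an $N$-fixed point of $S_J(\ov A)$ which it moves. These points form a tuple $a$ with $G_a=N$, so $gN=[a,ga]$. Conversely, if $G_a$ is normal, then the entries of $a$ witness that $G/G_a$ acts faithfully.

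(2) Let $R_n(a,b)$ say that $a$ lies in a set of at most $n$ tuples whose code is in $F$, and that every such set contains $b$. This is a formula of $(M,F)$. It expresses that $a$ is in $\ov F$, $|Ga|\leqslant n$ and $b\in Ga$. For tuples $a,a'$ with orbits of size at most $k,k'$, write $R=R_{kk'}$. Then
\begin{align*}
G_a\subseteq G_{a'}&\iff\forall x\,\big(R(aa',ax)\to x=a'\big),\\
G_a\text{ is normal}&\iff\forall x\,\big(R(a,x)\to G_a\subseteq G_x\big).
\end{align*}
So the set of names of a given sort is definable. For names we have
\begin{align*}
[a,b]\subseteq[a',b']&\iff G_a\subseteq G_{a'}\wedge R(aa',bb'),\\
[a,b]\cdot[a,b']=[a,b'']&\iff R(ab',bb'').
\end{align*}
Cosets of one subgroup can be named with the same $a$. Hence these formulas define equality and all the basic relations.
\end{proof}

\subsection{Automorphisms and elementary substructures}

The subgroups $N$ occurring in $\SG(F)$ form a basis at $1$. An automorphism of $\SG(F)$ permutes them and gives isomorphisms $G/N\to G/N'$ compatible with the projections. In the limit we obtain a continuous automorphism of $G$, which induces the given map on cosets. We denote both automorphisms by the same letter.

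Let $A,B$ be closed and let $f\colon\ov A\to\ov B$ be an elementary bijection with $f(A)=B$. It conjugates $\CG(A)$ onto $\CG(B)$, so it induces an isomorphism
\[
f_*\colon\SG(A)\to\SG(B),\qquad[a,b]\mapsto[f(a),f(b)].
\]
For a continuous automorphism $\theta$ of $G$, a map $f\colon\ov A\to\ov F$ is \emph{$\theta$-equivariant} if $f(gx)=\theta(g)f(x)$ for all $g\in G$ and $x\in\ov A$.

\begin{lemma}\label{lem:aut}
\begin{enumerate}
\item Let $f\colon\ov A\to\ov B$ be as above and let $\theta\in\aut(\SG(F))$. Then $f$ is $\theta$-equivariant if and only if $\theta$ extends $f_*$.
\item If $A$ is closed, every $\sigma\in\aut(F/A)$ extends to an elementary permutation $\tilde\sigma$ of $\ov F$ over $\ov A$, and $\tilde\sigma_*\in\aut(\SG(F)/\SG(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f$ is $\theta$-equivariant, then $ga=b$ if and only if $\theta(g)f(a)=f(b)$, so $\theta[a,b]=[f(a),f(b)]$. Conversely, let $a$ enumerate an orbit in $\ov A$ and let $g\in G$. Then $G_a$ is normal, and $\theta(g)\in\theta[a,ga]=[f(a),f(ga)]$.

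(2) By quantifier elimination $\sigma$ is elementary. Glue it with $\id_{\ov A}$ over $A$, and extend the result to $\ov F$. By Lemma \ref{lem:names}(1), $\tilde\sigma_*$ fixes $\SG(A)$ pointwise.
\end{proof}

\begin{lemma}\label{lem:coheir}
Let $E\preceq F$ be small, and let $A,B\supseteq E$ be small closed sets. If $\tp_F(A/B)$ is finitely satisfiable in $E$, then $\tp_{\SG(F)}(\SG(A)/\SG(B))$ is finitely satisfiable in $\SG(E)$. Consequently $\SG(E)\preceq\SG(F)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a formula over $\SG(B)$ satisfied by $([a_j,b_j])_{j\leqslant n}$, with names in $\ov A$. Put $a=a_1\ldots a_n$ and let $w\in A$ be the code of $Ga$. Consider all tuples of names $(a'_j,b'_j)_{j\leqslant n}$, of the same sorts and lengths, whose cosets satisfy $\chi$ and for which $a'=a'_1\ldots a'_n$ has $|Ga'|=|Ga|$. Let $W\subseteq F$ be the set of codes of these orbits $Ga'$.

The set $W$ is definable with parameters in $(M,F)$ by Lemma \ref{lem:names}, and it is invariant under $\aut(F/B)$ by Lemma \ref{lem:aut}(2). By homogeneity, it contains every realization in $F$ of $\tp_F(w/B)$. By the saturation of $(M,F)$, a single formula of $\tp_F(w/B)$ defines a subset of $W$. This formula has a solution in $E$. That solution codes an orbit $Ga'$ contained in $\ov E$, and the corresponding cosets $[a'_j,b'_j]$ lie in $\SG(E)$ and satisfy $\chi$.

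For the last assertion take $B=E$. Every element of $\SG(F)$ lies in some $\SG(A)$, and $\tp_F(A/E)$ is finitely satisfiable in $E$. So the Tarski--Vaught test applies.
\end{proof}

\section{Equivariant vs elementary}\label{sec:equivariant}

\begin{definition}
A \emph{$G$-set} is a small set $Y\subseteq\FC$ with an action of $G$ by elementary permutations in which all stabilizers are open.
\end{definition}

We do not require that $Y\subseteq\ov F$. The set $\ov F$, as a target, always carries its natural action.

\begin{lemma}[Embedding Lemma]\label{lem:embedding}
Let $Y$ be a $G$-set and let $X\subseteq Y$ be an invariant subset such that $\tp(Y/X)$ is stationary. Then every equivariant elementary map $X\to\ov F$ extends to an equivariant elementary map $Y\to\ov F$.
\end{lemma}

\begin{proof}
Moving $Y$ and its action by an automorphism of $\FC$, we may assume that the given map is an inclusion. For each $y\in Y$ choose a finite tuple $a_y$ from $\ov F$ such that $G_{a_y}$ fixes $y$. Choose a small closed $K$ such that $\ov K$ contains $X$ and all the $a_y$. Moving $Y$ again, over $X$, we may assume that $Y\ind_X\ov K$.

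By gluing, each $g\in G$ acts on $Y\cup\ov K$ as an elementary permutation. So $G$ acts on $Z=\dcl(Y\ov K)$. Let $D$ be the set of fixed points in $Z$. For $y\in Y$, the finite set $\{(ga_y,gy):g\in G\}$ is the graph of a function sending $a_y$ to $y$, and its code lies in $D$. Therefore $Z=\dcl(D\ov K)$.

The set $D$ is definably closed and $D\cap\ov K=K$, so $\tp(D/K)$ is stationary. Lemma \ref{lem:pac} gives an elementary map $h\colon D\to F$ over $K$. By gluing, $h\cup\id_{\ov K}$ is elementary. It is equivariant, because $G$ fixes $D$ and $F$ pointwise. Hence its unique elementary extension $Z\to\ov F$ is equivariant. Restrict this extension to $Y$.
\end{proof}

\begin{lemma}\label{lem:types}
Let $\theta$ be a continuous automorphism of $G$, let $A$ be small and closed, and let $f\colon\ov A\to\ov F$ be elementary and $\theta$-equivariant. Then $f(A)$ is a closed subset of $F$, and $f|_A$ is elementary in the sense of $F$.
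\end{lemma}

\begin{proof}
A point $x\in\ov A$ is fixed by $G$ if and only if $f(x)$ is. So $f(A)=f(\ov A)\cap F$ is closed, and $f^{-1}$ is a map of the same kind for $\theta^{-1}$.

Given $b\in F$, put $B=\cl(Ab)$ and let $G$ act on $\ov B$ by $g\cdot x=\theta^{-1}(g)x$. For this action $f$ is equivariant, and $\tp(\ov B/\ov A)$ is stationary. By Lemma \ref{lem:embedding}, $f$ extends to a $\theta$-equivariant elementary map on $\ov B$. The same argument applies to $f^{-1}$. Thus the maps $f|_A$, for all $A$ and $f$ as in the statement, form a back-and-forth family of partial isomorphisms of $F$.
\end{proof}

\section{Chatzidakis' Theorem for PAC structures}\label{sec:amalgam}

The theory $T$ has the \emph{property $B(3)$} if, whenever $A_1,A_2,C$ contain a set $E$ and are independent over it,
\begin{equation}\label{eq:B3}
\dcl\big(\ov{A_1C}\cup\ov{A_2C}\big)\cap\ov{A_1A_2}=\dcl\big(\ov{A_1}\cup\ov{A_2}\big).
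\end{equation}
By Fact \ref{fact:stat}(1), equation \eqref{eq:B3} says that the type of $\ov{A_1C}\cup\ov{A_2C}$ over $\ov{A_1}\cup\ov{A_2}$ is stationary.

\begin{lemma}\label{lem:B3}
Suppose that $E\subseteq A_1,A_2,C$, that $C\ind_EA_1A_2$, and that $\tp(C/E)$ is stationary and finitely satisfiable in $E$. Then \eqref{eq:B3} holds.
\end{lemma}

\begin{proof}
The type $\tp(C/E)$ has an extension to $\ov{A_1A_2}$ which is finitely satisfiable in $E$. This extension does not fork over $E$, so by stationarity it is $\tp(C/\ov{A_1A_2})$.

Let $d\in\ov{A_1A_2}$ and suppose that $d=t(u_1,u_2)$, where $t$ is a $\emptyset$-definable partial function and $u_i$ is a finite tuple from $\ov{A_iC}$. Choose a finite tuple $c$ from $C$ and formulas $\alpha_i(x_i,z)$ over $A_i$ such that $\alpha_i(u_i,c)$ holds and $\alpha_i(x_i,z)$ has finitely many solutions for every value of $z$. The formula
\[
\exists x_1x_2\,\big(\alpha_1(x_1,z)\wedge\alpha_2(x_2,z)\wedge t(x_1,x_2)=d\big)
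\]
holds of $c$, and hence of some tuple from $E$. For that tuple the witnesses lie in $\ov{A_1}$ and $\ov{A_2}$. So $d\in\dcl(\ov{A_1}\cup\ov{A_2})$. The other inclusion is clear.
\end{proof}

We write $\equiv^F$ for equality of types in $F$. Types of cosets are taken in $\SG(F)$.

\begin{theorem}[Amalgamation]\label{thm:amalgam}
Let $E\subseteq A_1,A_2,C_1,C_2$ be small closed sets with
\[
A_1\ind_EA_2,\qquad C_1\ind_EA_1,\qquad C_2\ind_EA_2 .
\]
Assume that $E\preceq F$ or that $T$ has $B(3)$. Let $\phi\colon\ov{C_1}\to\ov{C_2}$ be an elementary bijection over $\ov E$ with $\phi(C_1)=C_2$. Let $s_1$ enumerate $\SG(C_1)$, put $s_2=\phi_*(s_1)$, and suppose that some tuple $s$ satisfies $s\equiv_{\SG(A_i)}s_i$ for $i=1,2$.

Then there are a closed set $C'$ and an elementary bijection $\psi\colon\ov{C_1}\to\ov{C'}$ over $\ov E$, with $\psi(C_1)=C'$, such that:
\begin{enumerate}
\item $C'\ind_EA_1A_2$;
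\item $\psi(c)\equiv^F_{A_1}c$ and $\psi(c)\equiv^F_{A_2}\phi(c)$ for every tuple $c$ from $C_1$;
\item $\psi_*(s_1)=s$; in particular, $s$ enumerates $\SG(C')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\theta_i\in\aut(\SG(F)/\SG(A_i))$ with $\theta_i(s_i)=s$. Then $\theta_2^{-1}\theta_1$ extends $\phi_*$. Lemma \ref{lem:aut}(1), applied to $\id_{\ov{A_i}}$ and to $\phi$, gives for all $g\in G$
\begin{equation}\label{eq:compat}
\begin{aligned}
\theta_i^{-1}(g)x&=gx&&\text{for }x\in\ov{A_i},\\
\phi\big(\theta_1^{-1}(g)x\big)&=\theta_2^{-1}(g)\phi(x)&&\text{for }x\in\ov{C_1}.
\end{aligned}
\end{equation}

Take an elementary map $f\colon\ov{C_1}\to\FC$ over $\ov E$ such that $C=f(C_1)$ satisfies $C\ind_EA_1A_2$. By gluing over $\ov E$, the maps $f\cup\id_{\ov{A_1}}$ and $f\phi^{-1}\cup\id_{\ov{A_2}}$ are elementary. Extend them to elementary bijections
\[
f_i\colon\ov{A_iC_i}\to Y_i:=\ov{A_iC}\qquad(i=1,2),
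\]
and let $G$ act on $Y_i$ by
\[
g\cdot f_i(x)=f_i\big(\theta_i^{-1}(g)x\big).
\]
By \eqref{eq:compat}, this is the natural action on $\ov{A_i}$, and the two actions agree on their common invariant subset $\ov C$. Since $A_1,A_2,C$ are independent over $E$, we have $Y_1\ind_{\ov C}Y_2$. So gluing over $\ov C$ makes $Y=Y_1\cup Y_2$ a $G$-set.

Equation \eqref{eq:B3} holds for $A_1,A_2,C$. Under $B(3)$ this is the assumption. If $E\preceq F$, then $\tp(C/E)=\tp(C_1/E)$ is stationary and finitely satisfiable in $E$, so Lemma \ref{lem:B3} applies. Thus $Y$ has a stationary type over $X=\ov{A_1}\cup\ov{A_2}$. By Lemma \ref{lem:embedding}, the inclusion of $X$ extends to an equivariant elementary map $h\colon Y\to\ov F$.

By construction, $hf_i$ is $\theta_i$-equivariant and fixes $A_i$ pointwise. By Lemma \ref{lem:types}, its restriction to $\cl(A_iC_i)$ is elementary in the sense of $F$. Put $\psi=hf$ and $C'=\psi(C_1)$. On $\ov{C_1}$ we have $\psi=hf_1=hf_2\phi$, which gives (2). As $\psi$ is $\theta_1$-equivariant, $C'$ is closed and $\psi_*(s_1)=\theta_1(s_1)=s$, which is (3). Finally, (1) holds because $C'=h(C)$ and $h$ fixes $A_1A_2$.
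\end{proof}

\begin{remark}
In \cite[Proposition 5.6]{HL} the pair $(M,F)$ is taken to be very saturated instead of weakly special. That version follows by applying Theorem \ref{thm:amalgam} in a weakly special elementary subpair $(M',F')$ containing the data. Indeed, Lemma \ref{lem:pac} passes to $F'$ by saturation, and $\SG(F')\preceq\SG(F)$ because the formulas in Lemma \ref{lem:names} do not depend on the pair.
\end{remark}

\section{Weak Independence Theorem and NSOP$_1$}\label{sec:wit}

\begin{definition}
Let $\ind^\circ$ be a ternary relation on the small subsets of a structure; a tuple stands for the set of its entries. Below, $N$ ranges over the small elementary substructures.
\begin{enumerate}
\item The relation satisfies the \emph{Independence Theorem over a model} if, whenever $A_1\ind^\circ_NA_2$, $c_1\equiv_Nc_2$ and $c_i\ind^\circ_NA_i$ for $i=1,2$, there is $c$ with $c\equiv_{NA_i}c_i$ for $i=1,2$ and $c\ind^\circ_NA_1A_2$.
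\item It satisfies \emph{extension over a model} if, whenever $a\ind^\circ_Nb$ and $d$ is a small tuple, there is $a'\equiv_{Nb}a$ with $a'\ind^\circ_Nbd$.
\end{enumerate}
\end{definition}

Given a ternary relation $\ind^{\SG}$ on the small subsets of $\SG(F)$, define a relation on the small subsets of $F$ by
\[
A\ind^w_BC\iff A\ind_BC\ \text{ and }\ \SG(\cl(AB))\ind^{\SG}_{\SG(\cl(B))}\SG(\cl(BC)).
\]
The next theorem is \cite[Theorem 6.8]{HL} without the assumptions of nfcp and $B(3)$.

\begin{theorem}[Weak Independence Theorem]\label{thm:wit}
If $\ind^{\SG}$ satisfies the Independence Theorem over a model and extension over a model, then $\ind^w$ satisfies the Independence Theorem over a model in $F$.
\end{theorem}

\begin{proof}
Let $E\preceq F$ be small, and suppose that $A_1\ind^w_EA_2$, $c_1\equiv^F_Ec_2$ and $c_i\ind^w_EA_i$ for $i=1,2$. We may assume that $A_i=\cl(EA_i)$. Put $C_i=\cl(Ec_i)$.

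Choose $\sigma\in\aut(F/E)$ with $\sigma(c_1)=c_2$, lift it to $\tilde\sigma$ by Lemma \ref{lem:aut}(2), and let $\phi$ be the restriction of $\tilde\sigma$ to $\ov{C_1}$. Let $s_1$ enumerate $\SG(C_1)$. Then $s_2=\phi_*(s_1)=\tilde\sigma_*(s_1)$ enumerates $\SG(C_2)$, and $s_1\equiv_{\SG(E)}s_2$.

By Lemma \ref{lem:coheir}, $\SG(E)\preceq\SG(F)$. So the Independence Theorem for $\ind^{\SG}$, followed by extension, gives a tuple $s$ with
\[
s\equiv_{\SG(A_i)}s_i\quad(i=1,2),\qquad s\ind^{\SG}_{\SG(E)}\SG(\cl(A_1A_2)).
\]
Take $C'$ and $\psi$ from Theorem \ref{thm:amalgam}, and put $c=\psi(c_1)$. Then $c\equiv^F_{A_i}c_i$ for $i=1,2$, and $c\ind_EA_1A_2$. Moreover $\cl(Ec)=C'$, and $s$ enumerates $\SG(C')$. Hence $c\ind^w_EA_1A_2$.
\end{proof}

The same two assumptions can be removed from \cite[Theorem 6.11]{HL}. As there, we use a criterion of Chernikov and Ramsey. Write $a\ind^u_Nb$ if $\tp(a/Nb)$ is finitely satisfiable in $N$.

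\begin{fact}[{\cite[Theorem 5.7]{CR}}]\label{fact:CR}
A complete theory is NSOP$_1$ if and only if the following holds. Whenever $N$ is a model, $c_1a_1\equiv_Nc_2a_2$, $a_2\ind^u_Na_1$ and $a_i\ind^u_Nc_i$ for $i=1,2$, there is $c$ with $c\equiv_{Na_i}c_i$ for $i=1,2$.
\end{fact}

By compactness, it does not matter whether infinite tuples are allowed here.

\begin{cor}
If $\SG(F)$ is NSOP$_1$, then $F$ is NSOP$_1$.
\end{cor}

\begin{proof}
Let $a_i,c_i$ be as in Fact \ref{fact:CR}, in the sense of $F$, over a small $E\preceq F$. Put $A_i=\cl(Ea_i)$ and $C_i=\cl(Ec_i)$. Finite satisfiability in $E$ is preserved by adding algebraic elements on either side. On the right this is because the extensions of a type to an algebraic closure are conjugate, and on the left because $E$ is algebraically closed in $F$. Thus $A_2\ind^u_EA_1$ and $A_i\ind^u_EC_i$ in $F$. By quantifier elimination and symmetry, $A_1\ind_EA_2$ and $C_i\ind_EA_i$ in $\FC$. By Lemma \ref{lem:coheir},
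\[
\SG(A_2)\ind^u_{\SG(E)}\SG(A_1),\qquad\SG(A_i)\ind^u_{\SG(E)}\SG(C_i).
\]

Choose $\sigma\in\aut(F/E)$ sending $c_1a_1$ to $c_2a_2$, and define $\tilde\sigma,\phi,s_1,s_2$ as in the preceding proof. The automorphism $\tilde\sigma_*$ fixes the model $\SG(E)$, sends $s_1$ to $s_2$, and maps $\SG(A_1)$ onto $\SG(A_2)$. Fact \ref{fact:CR}, applied in $\SG(F)$, gives $s$ with $s\equiv_{\SG(A_i)}s_i$ for $i=1,2$. Theorem \ref{thm:amalgam} now gives $c=\psi(c_1)$ with $c\equiv^F_{Ea_i}c_i$ for $i=1,2$. So $F$ satisfies the criterion.
\end{proof}

\end{document}
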